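\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator\Inc{Inc}
\DeclareMathOperator\wcol{wcol}
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon

\begin{document}
\title{Sharp bounds for sparsity and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a poset of height $h$ has dimension at most $2^{O(ch\log(c/h))}$ if its cover graph has a $(2h-1)$-centered coloring with $c\geq 2h-1$ colors. This replaces the bound $2^{2(c+1)^h}$ of Joret, Micek, and Wiechert. The new exponent is optimal up to a constant factor when $h$ is large and $c\geq(2+\epsilon)h$. We also improve the bound $4^w$ of Joret, Micek, Ossona de Mendez, and Wiechert, in which $w$ is the weak coloring number of radius $3h-3$. The dimension is $O(w^32^w)$ already for radius $2h-2$, and neither the base $2$ nor this radius can be lowered. For radius $4h-4$ and $h\geq3$, the maximum dimension is $\Theta(2^w)$.
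\end{abstract}
\maketitle

\section{Introduction}

\subsection{Poset dimension and centered colorings}
The \emph{dimension} $\dim(P)$ of a poset $P$ is the minimum size of a family of linear orders that intersect to $P$. The \emph{height} of $P$ is the number of points in a longest chain, and the \emph{cover graph} of $P$ is its Hasse diagram viewed as an undirected graph. Joret, Micek, and Wiechert~\cite{JMW} proved that dimension is bounded in terms of height when the cover graphs come from a class with bounded expansion. This paper is about the correct quantitative form of their theorem.

A vertex coloring of a graph is \emph{$p$-centered} if every connected subgraph with fewer than $p$ colors has a color that occurs in it exactly once. (Some papers, such as~\cite{DFMS}, shift $p$ by one.) The classes with bounded expansion are those in which, for each $p$, boundedly many colors suffice for such a coloring~\cite{NO}. The precise result of~\cite{JMW} is that
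\begin{equation}\label{eq:old}
\dim(P)\leq 2^{2(c+1)^h}
\end{equation}
whenever $P$ has height $h$ and its cover graph has a $2h$-centered coloring with $c$ colors. Our main theorem removes one exponential from this bound and weakens its hypothesis.

\begin{theorem}\label{thm:main}
Let $h\geq2$ and $c\geq 2h-1$. If $P$ has height at most $h$ and its cover graph has a $(2h-1)$-centered coloring with at most $c$ colors, then
\[
\dim(P)\leq (c/h)^{O(ch)},
\]
where the implied constant is absolute.
\end{theorem}

The exponent has the right order of magnitude, even under the hypothesis of~\cite{JMW}.

\begin{theorem}\label{thm:lower}
For every $\epsilon>0$ there are $\eta>0$ and $h_0$ with the following property. For all $h\geq h_0$ and $c\geq(2+\epsilon)h$, there is a poset of height at most $h$ and dimension at least $(c/h)^{\eta ch}$ whose cover graph has a $2h$-centered coloring with at most $c$ colors.
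\end{theorem}

Moreover, $(2h-2)$-centered colorings give no bound at all (Proposition~\ref{prop:radius}).

\subsection{Background}
Streib and Trotter~\cite{ST} bounded dimension in terms of height for planar cover graphs. Their result was extended to bounded treewidth~\cite{JMMTWW} and to excluded topological minors~\cite{Walczak} before it reached bounded expansion in~\cite{JMW}. Joret, Micek, Ossona de Mendez, and Wiechert~\cite{JMOW} then found a second proof for bounded expansion, based on the weak coloring numbers $\wcol_r$ defined in Section~\ref{sec:prelim}. They showed that a poset $P$ of height at most $h$ with cover graph $G$ satisfies
\begin{equation}\label{eq:JMOW}
\dim(P)\leq 4^{\wcol_{3h-3}(G)}.
\end{equation}
To our knowledge, this is the best previous bound for arbitrary height in terms of a weak coloring number alone. For $h=2$, Esperet and Wiechert~\cite{EW} obtained a bound linear in $\wcol_2(G)$.

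Theorem~\ref{thm:main} does not follow from~\eqref{eq:JMOW}. For example, graphs of bounded degree have $p$-centered colorings with $O(p)$ colors~\cite{DFMS}, while their weak coloring numbers can be exponential in the radius~\cite{GKRSS}.

\subsection{Weak coloring numbers}
We also determine the best base and the best radius in~\eqref{eq:JMOW}.

\begin{theorem}\label{thm:wcol}
Let $h\geq2$, and let $P$ be a poset of height at most $h$ with cover graph $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\wcol_{2h-2}(G)\leq w$, then $\dim(P)=O(w^32^w)$.
\item If $\wcol_{4h-4}(G)\leq w$, then $\dim(P)=O(2^w)$.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

No function of $h$ and $\wcol_{2h-3}(G)$ bounds the dimension (Proposition~\ref{prop:radius}). Also, there are posets of height $3$ and dimension at least $2^{w-1}$ with $\wcol_r(G)\leq w$ for all $r$ (Proposition~\ref{prop:base}). Thus (i) has the optimal radius and the optimal base simultaneously, and (ii) is tight up to a constant factor for every $h\geq3$. We do not know whether the polynomial factor in (i) can be removed.

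\subsection{Applications}
For fixed $h$, Theorem~\ref{thm:main} gives $2^{O(c\log c)}$ in place of $2^{O(c^h)}$. It gives $2^{O(c^2)}$ regardless of the height. In any class that has $p$-centered colorings with polynomially many colors in $p$, the dimension is at most exponential in a polynomial of $h$, whereas~\eqref{eq:old} is doubly exponential.

The results also exhibit a transition near $c=2h$. If $c\leq 2h-2$, a graph with a $(2h-1)$-centered $c$-coloring has treedepth at most $c$, so all its weak coloring numbers are at most $c$. The maximum dimension is then $\Theta(2^c)$ for $h\geq3$, by Theorem~\ref{thm:wcol}(ii) and Proposition~\ref{prop:base}. At $c=\lceil(2+\epsilon)h\rceil$ it is already $2^{\Theta_\epsilon(c^2)}$.

\subsection{Proof overview}
We use a principle from~\cite{JMW}, which originates with Reidl, S\'anchez Villaamil, and Stavropoulos~\cite{RSS}: two disjoint chains with the same colors cannot supply a uniquely colored vertex. The proof of~\eqref{eq:old} records information for every color sequence of a chain. We record information only at \emph{forks}, the points where a chain merges with a disjoint chain having the same set of colors. Every point has at most $c$ forks in each direction. Every comparability passes through a fork of each of its ends, and these two forks determine each other up to $(c/h)^{O(h)}$ choices.

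The proof of Theorem~\ref{thm:wcol} starts from the weakly reachable upsets and downsets of~\cite{JMOW}, and from their idea of examining the earliest point on the chains of an alternating cycle. The new ingredient is a threshold for each incomparable pair: points before the threshold cost one bit each, and the classification needs no information about the role of later points. In all three upper bounds we compare equally colored points in a linear order, another device from~\cite{JMOW}.

Section~\ref{sec:prelim} contains the definitions and the lower bounds. Theorems~\ref{thm:main} and~\ref{thm:wcol} are proved in Sections~\ref{sec:main} and~\ref{sec:wcol}.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Posets}
Posets and graphs are finite, and $[n]=\{1,\dots,n\}$. A \emph{covering chain} from $x$ to $y$ is a sequence $x=z_0<\dots<z_\ell=y$ of cover relations, possibly with $\ell=0$. We regard it as a path in the cover graph. The \emph{height of a point} is the size of a longest chain with that point on top.

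Let $\Inc(P)$ be the set of ordered incomparable pairs of $P$. An \emph{alternating cycle} is a cyclic sequence of at least two pairs $(x_s,y_s)\in\Inc(P)$ with $x_s\leq y_{s+1}$ for all $s$. We use the following standard fact~\cite{Trotter}: if $\Inc(P)$ is covered by $d\geq1$ sets, none of which contains an alternating cycle, then $\dim(P)\leq d$. Conversely, if there are $d$ incomparable pairs $(x_i,y_i)$ with $x_i<y_j$ for all $i\neq j$, then $\dim(P)\geq d$.

\subsection{Sparse graphs}
Fix a linear order $\prec$ on the vertices of a graph $G$. A vertex $u$ is \emph{weakly $r$-reachable} from $v$ if some path from $v$ to $u$ with at most $r$ edges has $u$ as its $\prec$-minimum. In particular, $v$ is weakly reachable from itself. Replacing paths by walks does not change this notion. The number $\wcol_r(G)$ is the least $w$ such that, for some order, at most $w$ vertices are weakly $r$-reachable from each vertex.

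\subsection{Posets of large dimension}
The first construction is a subdivided version of a classical example.

\begin{proposition}\label{prop:radius}
For every $h\geq2$, there are posets of height $h$ and unbounded dimension whose cover graphs $G$ have $(2h-2)$-centered colorings with $2h-2$ colors and satisfy $\wcol_{2h-3}(G)\leq 2h-1$.
\end{proposition}
\begin{proof}
Replace each edge of $K_n$ by a path with $2h-2$ edges that ascends from both ends to its midpoint. This is the diagram of a poset of height $h$. It contains the incidence poset of $K_n$, whose dimension tends to infinity with $n$~\cite{DM}.

Give the original vertices color $0$, and use the colors $1,\dots,2h-3$ once each on the interior of every path. A connected subgraph with at least two original vertices has all $2h-2$ colors. Any other connected subgraph has a unique color. Finally, order the original vertices first. Then an original vertex weakly $(2h-3)$-reaches only itself, and any other vertex weakly $(2h-3)$-reaches only vertices of its own path.
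\end{proof}

\begin{proposition}\label{prop:base}
For every $w\geq2$, there is a poset of height $3$ and dimension at least $2^{w-1}$ whose cover graph $G$ satisfies $\wcol_r(G)\leq w$ for all $r$ and has a $w$-coloring that is $p$-centered for all $p$.
\end{proposition}
\begin{proof}
Start with an antichain consisting of a set $V$ of size $w-2$ and further points $z_1,\dots,z_n$, where $n>(w-1)^{2^{w-1}}$. For all $T\subseteq V$ and $i\in[n]$, add a point $x_{T,i}$ below $T\cup\{z_i\}$ and a point $y_{T,i}$ above $(V\setminus T)\cup\{z_i\}$. The graph $G-V$ is a union of disjoint stars with centers $z_i$. Ordering $V$ first, then the centers, and then the leaves gives $\wcol_r(G)\leq w$. For the coloring, use distinct colors on $V$, one new color on the centers, and one on the leaves.

Suppose that fewer than $2^{w-1}$ linear extensions intersect to this poset. The points of $V$ divide each extension into $w-1$ gaps. By the choice of $n$, two centers, say $z_1$ and $z_2$, share a gap in every extension. Let $T\subseteq V$ and $(i,j)\in\{(1,2),(2,1)\}$. The points $x_{T,i}$ and $y_{T,j}$ are incomparable, so some extension puts $y_{T,j}$ below $x_{T,i}$. In that extension $z_j$ is below $z_i$, and $T$ is exactly the part of $V$ above their gap. Hence the $2^{w-1}$ choices of $(T,i,j)$ need different extensions, a contradiction.
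\end{proof}

For Theorem~\ref{thm:lower} we build a large standard example recursively, as is done for bounded treewidth in~\cite{JMOW}. Error-correcting codes let all levels of the recursion share most of their colors.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\epsilon\leq1$. Throughout, $h$ is large in terms of $\epsilon$.

\emph{Two codes.} We recall the Gilbert--Varshamov argument. Let $0<\alpha<1$ and $\lambda=\alpha q>1$. By Chernoff's bound, a random word in $[q]^m$ agrees with a given word in at least $\alpha m$ positions with probability at most $\exp(-\alpha m(\ln\lambda-1+1/\lambda))$. View words as $m$-subsets of $[m]\times[q]$. Choosing them greedily gives at least
\begin{equation}\label{eq:GV}
\exp\bigl(\alpha m(\ln\lambda-1+1/\lambda)\bigr)
\end{equation}
such sets with pairwise intersections smaller than $\alpha m$.

Put $\delta=\epsilon/20$ and $\alpha=\delta/(2+10\delta)$, and fix a positive integer $t$ with $\alpha+1/t\leq\delta/(2+5\delta)$. Let
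\[
m=\lfloor\delta h\rfloor,\quad
q=\Bigl\lfloor\frac{(1-2\delta)c}{\delta h}\Bigr\rfloor,\qquad
m'=\Bigl\lfloor\frac{\delta h}{t}\Bigr\rfloor,\quad
q'=\Bigl\lfloor\frac{tc}{h}\Bigr\rfloor.
\]
Apply~\eqref{eq:GV} to $(m,q,\alpha)$ to obtain \emph{guard sets}. Apply it to $(m',q',1/t)$, on a disjoint ground set, to obtain \emph{core sets}. The two ground sets have total size $mq+m'q'\leq(1-\delta)c$. The two values of $\lambda$ satisfy
\[
\alpha q\geq\frac{2+13\delta}{2+10\delta}>1\qquad\text{and}\qquad q'/t\geq2,
\]
and both are $\Omega_\epsilon(c/h)$. So each family has at least $(c/h)^{\gamma h}$ members, for some $\gamma=\gamma(\epsilon)>0$.

No core set is covered by $t$ or fewer other core sets. By the Cauchy--Schwarz inequality, the union of any $t$ distinct guard sets has size at least
\begin{equation}\label{eq:guards}
\frac{(tm)^2}{tm+t^2\alpha m}=\frac{m}{\alpha+1/t}\geq 2h.
\end{equation}
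Let $L=\lfloor\delta c/3\rfloor$ and $M=\lfloor(c/h)^{\gamma h/4}\rfloor$. Since $c/h\geq2$ and $h$ is large, we have $L\leq c\leq(c/h)^{\gamma h/2}$. We can therefore assign distinct guard sets and distinct core sets to the \emph{labels} $(\ell,i,j)\in[L]\times[M]^2$.

\emph{The poset.} Let $P_0$ consist of one marked incomparable pair $(x,y)$. To obtain $P_\ell$, take $M$ disjoint copies of $P_{\ell-1}$. Add a point $a_i$ covering all marked points $x$ of copy $i$, and a point $b_i$ covered by all marked points $y$ of that copy. Call copy $i$ together with $a_i$ and $b_i$ a \emph{block}. For all $i\neq j$, add a covering chain from $a_i$ to $b_j$ with $2m+m'$ new interior points, called a \emph{link} with label $(\ell,i,j)$.

The poset $P_L$ has height $2m+m'+4\leq h$ and has $M^L$ marked pairs. A marked point $x$ is below a marked point $y$ exactly when they belong to different marked pairs. Hence $\dim(P_L)\geq M^L\geq(c/h)^{\eta ch}$ for some $\eta=\eta(\epsilon)>0$.

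\emph{The coloring.} Use one color for all marked points. For each level $\ell$, use one new color for its points $a_i$ and one for its points $b_i$. Split the interior of each link into a \emph{guard} of $m$ points, a \emph{core} of $m'$ points, and a second guard of $m$ points, in this order. Color each guard bijectively with the guard set of the label, and the core bijectively with its core set. This takes at most $1+2L+(1-\delta)c\leq c$ colors.

Let $U$ be a connected subgraph with fewer than $2h$ colors. Consider the smallest copy of some $P_\ell$ in the recursion that contains $U$. If $\ell=0$, then $U$ is a single point. Otherwise, consider the blocks of this copy.

If $U$ meets no block, it lies in the interior of a link. It then contains a core point or lies within one guard, and in both cases it has a unique color. If $U$ meets only block $i$, then by minimality it contains $a_i$ or $b_i$, whose color is unique in $U$.

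If $U$ meets two blocks, it contains a whole link with some label $e=(\ell,i,j)$. No other link in this copy of $P_\ell$ has label $e$. Whenever $U$ meets the core of a link, it contains a whole guard of that link. By~\eqref{eq:guards}, the cores met by $U$ therefore carry fewer than $t$ different labels. So some color of the core set of $e$ appears on no other core met by $U$, and it is unique in $U$.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

Let $P$ have height at most $h$, and let $\phi\colon P\to[c]$ be a $(2h-1)$-centered coloring of its cover graph $G$. Put
\[
\kappa=\sum_{i=0}^{2h-2}\binom ci\leq(ec/h)^{2h},\qquad K=2^{h+2}\kappa.
\]
We show that $\dim(P)\leq K^{14c}$. Since $c/h\geq3/2$, this implies Theorem~\ref{thm:main}.

\subsection{Forks of covering chains}
Weight the edges of $G$ by distinct powers of two. For $x\leq y$, let $Q(x,y)$ be the unique lightest covering chain from $x$ to $y$, and let $\ell(x,y)\leq h-1$ be its number of edges. If $u\leq v$ lie on $Q(x,y)$, then the segment between them is $Q(u,v)$.

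For $x\leq a$, let $D(x,a)$ be the set of colors on $Q(x,a)-a$. We call $a$ an \emph{upper fork} of $x$ if there is $x'\leq a$ such that
\[
D(x',a)=D(x,a)\qquad\text{and}\qquad Q(x',a)\cap Q(x,a)=\{a\}.
\]
In particular, $x$ is an upper fork of itself. For each upper fork $a$ of $x$, fix such an $x'$ and let $T(x,a)=Q(x,a)\cup Q(x',a)$. This connected graph has the same set of colors as $Q(x,a)$, and the color of each of its points other than $a$ is repeated in it.

\emph{Lower forks} $b$ of a point $y$ are defined dually. We denote the corresponding graph by $T^*(b,y)$. It contains $Q(b,y)$, has the same set of colors, and repeats the color of each of its points other than $b$.

For $x\leq y$, let $\alpha(x,y)$ be the highest upper fork of $x$ on $Q(x,y)$, and let $\beta(x,y)$ be the lowest lower fork of $y$ on $Q(x,y)$.

\subsection{Three lemmas on forks}

\begin{lemma}\label{lem:forks}
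The upper forks of a point have distinct colors, and so do its lower forks. Moreover, $\alpha(x,y)\leq\beta(x,y)$ whenever $x\leq y$.
\end{lemma}
\begin{proof}
Suppose that $a\neq a'$ are upper forks of $x$ with the same color. Then $Q(x,a)\cup Q(x,a')$ has at most $2h-1$ points, and hence at most $2h-2$ colors. The connected graph $T(x,a)\cup T(x,a')$ has the same colors and repeats all of them, a contradiction. Lower forks are symmetric.

Now let $a=\alpha(x,y)$ and $b=\beta(x,y)$, and suppose that $b<a$. Both points lie in both $T(x,a)$ and $T^*(b,y)$. The union of these graphs is thus connected and repeats every color. Its colors are those of $Q(x,y)$, so there are at most $h\leq2h-2$ of them, again a contradiction.
\end{proof}

For $v\in P$, let $F(v)=\{\alpha(x,v)\mid x\leq v\}\cup\{\beta(v,y)\mid y\geq v\}$.

\begin{lemma}\label{lem:count}
$|F(v)|\leq 2^{h+1}\kappa$ for every $v\in P$.
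\end{lemma}
\begin{proof}
Let $x\leq v$, and descend along $Q(x,v)$ through the points $v=v_0,v_1,\dots,v_j=\alpha(x,v)$. Let $i<j$. As $v_i$ is not an upper fork of $x$, every chain $Q(x',v_i)$ with $D(x',v_i)=D(x,v_i)$ meets $Q(x,v_i)$ in a point $z<v_i$. Both chains end with $Q(z,v_i)$, so they have the same penultimate point $v_{i+1}$. Thus $v_i$ and the set $D(x,v_i)$ determine $v_{i+1}$, without knowledge of $x$.

The set $D(x,v_{i+1})$ is either $D(x,v_i)$ or $D(x,v_i)\setminus\{\phi(v_{i+1})\}$. Consequently, $\alpha(x,v)$ can be recovered from $v$, the set $D(x,v)$, and a binary word of length $j\leq h-1$. For fixed $v$ this leaves at most $2^h\kappa$ possibilities. The points $\beta(v,y)$ are counted dually.
\end{proof}

Next we use the standard elimination forests of a centered coloring (see~\cite{NO}). For each set $C$ of at most $2h-2$ colors, consider the subgraph of $G$ induced by the points with colors in $C$. In each component choose a uniquely colored point as a root, delete it, and recursively attach the trees of the remaining components to it. The ancestors of a point, which include the point itself, have distinct colors.

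Write $v\to z$ if $z\in F(v)$ or $z$ is an ancestor of $v$ in one of these $\kappa$ forests. This relation is reflexive. By Lemma~\ref{lem:count}, each $v$ satisfies $v\to z$ for at most $(2^{h+1}+2h-2)\kappa\leq K$ points $z$.

\begin{lemma}\label{lem:arrows}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every connected subgraph $U$ of $G$ with at most $2h-2$ colors contains a point $z$ whose color is unique in $U$ and such that $v\to z$ for all $v\in U$.
\item If $a$ is an upper fork of $x$, then $v\to a$ for all $v\in Q(x,a)$. If $b$ is a lower fork of $y$, then $v\to b$ for all $v\in Q(b,y)$.
\item If $v\in Q(x,y)$, then $v\to\alpha(x,y)$ and $v\to\beta(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take the first point of $U$ deleted when building the forest for the color set of $U$. Just before that deletion, all of $U$ lies in one component. For (ii), apply (i) to $T(x,a)$ and to $T^*(b,y)$. For (iii), let $a=\alpha(x,y)$. If $v\leq a$, use (ii). Otherwise $a=\alpha(x,v)\in F(v)$. The statement for $\beta$ is dual.
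\end{proof}

Join two distinct points if one reaches the other by at most five arrows. The resulting graph has an orientation with all outdegrees below $K^5$, so it has a proper coloring $\psi$ with at most $2K^5$ colors. Thus:
\begin{equation}\label{eq:psi}
\text{if $u$ reaches $v$ by at most five arrows and $\psi(u)=\psi(v)$, then $u=v$.}
\end{equation}

\subsection{Partitioning the incomparable pairs}
Fix an arbitrary linear order $\prec$ on the points of $P$. We assign a signature to each $(x,y)\in\Inc(P)$.

Call an upper fork $a$ of $x$ \emph{eligible} if $\ell(x,a)\leq h-2$ or $\phi(a)=\phi(y)$. By Lemma~\ref{lem:forks}, at most one eligible fork has $\ell(x,a)=h-1$. So for distinct eligible forks $a$ and $a'$, the graph $Q(x,a)\cup Q(x,a')$ has at most $2h-2$ points. Lemma~\ref{lem:arrows}(i), applied to $T(x,a)\cup T(x,a')$, gives $a\to a'$ or $a'\to a$.

In a tournament, a vertex of maximum indegree is reachable from every vertex in at most two steps (Landau's observation). Repeatedly removing such a vertex, we list the eligible forks as $a_1,\dots,a_m$ so that
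\begin{equation}\label{eq:king}
\text{$a_{i'}$ reaches $a_i$ by at most two arrows whenever $i\leq i'$.}
\end{equation}
List the lower forks of $y$ in any order as $b_1,\dots,b_n$. By Lemma~\ref{lem:forks}, $m,n\leq c$. Put $\ell_i=\ell(x,a_i)$ and $\ell'_j=\ell(b_j,y)$. The \emph{types} of $a_i$ and $b_j$ are $(\psi(a_i),\phi(a_i),\ell_i)$ and $(\psi(b_j),\phi(b_j),\ell'_j)$.

Call $(i,j)\in[m]\times[n]$ \emph{short} if either $\ell_i+\ell'_j\leq h-2$, or $\ell_i+\ell'_j=h-1$ and $\phi(a_i)=\phi(b_j)$. This depends only on the types. A \emph{partner} of $i$ is a pair $(j,u)\in[n]\times P$ such that
\[
(i,j)\text{ is short},\qquad \psi(u)=\psi(b_j),\qquad a_i\to u\to a_i.
\]
For each $i$ that has a partner, choose one. The \emph{signature} of $(x,y)$ consists of:
\begin{itemize}
\item the color $\phi(y)$;
\item the list of types of $a_1,\dots,a_m$ and the list of types of $b_1,\dots,b_n$;
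\item for each $i\in[m]$, whether it has a partner and, if $(j,u)$ is the chosen one, the index $j$ and which of $u\prec b_j$, $u=b_j$, $u\succ b_j$ holds.
\end{itemize}
There are at most $2K^5ch<K^6$ types, so each list has at most $K^{6c}$ possible values. The number of signatures is therefore at most
\[
c\cdot K^{12c}\cdot(3c+1)^c\leq K^{14c}.
\]
The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
No alternating cycle consists of pairs with the same signature.
\end{lemma}
\begin{proof}
Suppose that the pairs $(x_s,y_s)$ form such a cycle. Write $a^s_i$ and $b^s_j$ for the forks listed for $(x_s,y_s)$, and let $\alpha_s=\alpha(x_s,y_{s+1})$. If $\ell(x_s,\alpha_s)=h-1$, then $\alpha_s=y_{s+1}$, which has the color of $y_s$. Hence $\alpha_s$ is always eligible, say $\alpha_s=a^s_{i_s}$. Shift the indices so that $i:=i_1$ is the smallest of the $i_s$.

We first show that $i$ has a partner. Let $\beta=\beta(x_1,y_2)$, say $\beta=b^2_{j'}$. Lemma~\ref{lem:forks} gives $\alpha_1\leq\beta$. Thus $\ell_i+\ell'_{j'}\leq h-1$, with equality only if $\alpha_1=\beta$, and so $(i,j')$ is short. We have $\psi(\beta)=\psi(b^1_{j'})$, and $\alpha_1\to\beta\to\alpha_1$ by Lemma~\ref{lem:arrows}(iii). So $(j',\beta)$ is a partner of $i$ for $(x_1,y_1)$.

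As the signatures agree, $i$ has a chosen partner $(j,u_s)$ for every pair $(x_s,y_s)$, with $j$ independent of $s$. We claim that
\begin{equation}\label{eq:shift}
u_s=b^{s+1}_j\qquad\text{for all }s.
\end{equation}
Fix $s$, and put $a=a^s_i$ and $b=b^{s+1}_j$. Note that $\psi(u_s)=\psi(b)$. The graph
\[
U=Q(x_s,a)\cup Q(x_s,y_{s+1})\cup Q(b,y_{s+1})
\]
is traced by a walk from $a$ to $b$ with at most $\ell_i+\ell'_j+h$ terms. Since $(i,j)$ is short, either this walk has at most $2h-2$ terms, or it has $2h-1$ terms and its ends have the same color. So $U$ has at most $2h-2$ colors. By Lemma~\ref{lem:arrows}(i), there is $z\in U$ with $a\to z$ and $b\to z$. We apply the other parts of that lemma according to the position of $z$.
\begin{itemize}
\item If $z\in Q(x_s,a)$, then $b\to z\to a\to u_s$.
\item If $z\in Q(b,y_{s+1})$, then $u_s\to a\to z\to b$.
\item If $z\in Q(x_s,y_{s+1})$, then $b\to z\to\alpha_s$. By~\eqref{eq:king} and the choice of $i$, at most two more arrows lead to $a$, and one more leads to $u_s$.
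\end{itemize}
In each case~\eqref{eq:psi} gives $u_s=b$, which proves~\eqref{eq:shift}.

The comparison between $u_s$ and $b^s_j$ is part of the signature. By~\eqref{eq:shift}, the cyclic sequence $(b^s_j)_s$ is therefore strictly increasing, strictly decreasing, or constant in $\prec$. Only the last is possible, so $u_1=u_2$. Now $a^1_i\to u_1=u_2\to a^2_i$, and~\eqref{eq:psi} yields $a^1_i=a^2_i$. It follows that
\[
x_2\leq a^2_i=a^1_i=\alpha_1\leq y_2,
\]
although $x_2$ and $y_2$ are incomparable.
\end{proof}

\section{Proof of the bounds for weak coloring numbers}\label{sec:wcol}

\subsection{Thresholds}
Fix an order $\prec$ witnessing the hypothesis of the relevant part of Theorem~\ref{thm:wcol}. In this section, the words \emph{first}, \emph{last}, and \emph{before} refer to $\prec$. Let $W_i(v)$ be the set of points weakly $i(h-1)$-reachable from $v$. Concatenating walks gives two facts.
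\begin{enumerate}[label=\textup{(W\arabic*)}]
\item If $u\in W_i(z)$, $v\in W_j(z)$, and $u\preceq v$, then $u\in W_{i+j}(v)$.
\item Let $q$ be the first point of a covering chain whose ends, in either order, are $z$ and $z'$. If $u\in W_i(z)$ and $u\preceq q$, then $u\in W_{i+1}(z')$.
\end{enumerate}

Following~\cite{JMOW}, let $A(x)$ consist of the points $a\geq x$ that are first on some covering chain from $x$ to $a$. Let $B(y)$ consist of the points $b\leq y$ that are first on some covering chain from $b$ to $y$. Then $x\in A(x)\subseteq W_1(x)$ and $y\in B(y)\subseteq W_1(y)$. If $(x,y)\in\Inc(P)$, then $A(x)\cap B(y)=\emptyset$.

Given an alternating cycle with pairs $(x_s,y_s)$, we choose a covering chain from $x_s$ to $y_{s+1}$ and denote its first point by $q_s$. Thus $q_s\in A(x_s)\cap B(y_{s+1})$. Let $\infty$ be a symbol that comes after all points.

\begin{lemma}\label{lem:threshold}
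Suppose that each pair $(x_s,y_s)$ of an alternating cycle has a threshold $\tau_s\in P\cup\{\infty\}$. Suppose also that a set $X\subseteq P$ contains, for every $s$, all points of $A(x_s)$ before $\tau_s$ and no point of $B(y_s)$ before $\tau_s$. Then, after a cyclic shift, $\tau_2\preceq\tau_s$ and $\tau_2\preceq q_s$ for all $s$.
\end{lemma}
\begin{proof}
Shift so that $\tau_2$ is the first threshold. If $q_s\prec\tau_2$, then $q_s\in A(x_s)$ gives $q_s\in X$, while $q_s\in B(y_{s+1})$ gives $q_s\notin X$.
\end{proof}

\subsection{The optimal radius}
\begin{proof}[Proof of Theorem~\ref{thm:wcol}\textup{(i)}]
An antichain has dimension at most $2$, so we may assume that $P$ has height exactly $h\geq2$. We have $|W_2(v)|\leq w$ for all $v$. Greedily choose $\phi\colon P\to[w]$ so that $\phi(v)$ differs from the colors of the other points of $W_2(v)$. Let $\psi(v)\in[w]\times[h]$ consist of $\phi(v)$ and the height of $v$. This coloring has the following property.
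\begin{enumerate}[label=\textup{(W3)}]
\item Let $q$ be the first point of a covering chain from $x$ to $y$. If $a\in A(x)$ and $b\in B(y)$ satisfy $\psi(a)=\psi(b)$, and $a\preceq q$ or $b\preceq q$, then $a=b$.
\end{enumerate}
Indeed, let $\ell$ be the common height of $a$ and $b$. The witnessing chains form a walk from $a$ through $x$ and $y$ to $b$ of length at most
\[
(\ell-1)+(h-1)+(h-\ell)=2h-2.
\]
Its first point is $a$ or $b$. One of them therefore lies in $W_2$ of the other, and $\phi(a)=\phi(b)$ forces $a=b$.

Let $(x,y)\in\Inc(P)$. Call $b\in B(y)$ \emph{critical} if $\psi(b)\in\psi(A(x))$ or $\psi(b)\notin\psi(W_2(x))$. Symmetrically, call $a\in A(x)$ critical if $\psi(a)\in\psi(B(y))$ or $\psi(a)\notin\psi(W_2(y))$. The threshold $\tau$ of the pair is its first critical point, or $\infty$ if there is none. We treat the pairs with $\tau\in B(y)\cup\{\infty\}$. The remaining pairs are handled by exchanging the roles of the two sides, which doubles the bound.

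A map $\lambda\colon[w]\times[h]\to\{0,1,*\}$ \emph{fits} $(x,y)$ if
\begin{itemize}
\item $\lambda(\psi(\tau))=*$, provided that $\tau\neq\infty$; and
\item every other color $t\in\psi(W_2(x))$ has $\lambda(t)=1$ if $t\in\psi(A(x))$, and $\lambda(t)=0$ otherwise.
\end{itemize}
Points of $A(x)\cup B(y)$ before $\tau$ are not critical, so their $\psi$-colors differ from that of $\tau$ when $\tau\neq\infty$. Hence a fitting map gives value $1$ to the colors of those in $A(x)$, and value $0$ to the colors of those in $B(y)$.

Suppose that $\lambda$ fits all pairs of an alternating cycle. Apply Lemma~\ref{lem:threshold} with $X=\{v\mid\lambda(\psi(v))=1\}$. Since $\tau_2\preceq q_1$, we have $\tau_2\in B(y_2)$, and (W2) gives $\tau_2\in W_2(x_1)$. As $\lambda(\psi(\tau_2))=*$ and $\lambda$ fits $(x_1,y_1)$, we get $\tau_1\neq\infty$ and $\psi(\tau_1)=\psi(\tau_2)$. The color of the critical point $\tau_1$ thus occurs in $W_2(x_1)$, so it occurs on some $a\in A(x_1)$. By (W3), $a=\tau_2$. But $a$ is critical for $(x_1,y_1)$ and differs from $\tau_1\in B(y_1)$. Hence $\tau_1\prec a=\tau_2$, a contradiction.

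It remains to find a small family of maps that fits all pairs. Each pair prescribes a value in $\{0,1\}$ on at most $w$ colors and the value $*$ on at most one color. There are at most $(2wh+1)^w(wh+1)\leq(3wh)^{w+1}$ such prescriptions. Choose the values of $\lambda$ independently, taking $*$ with probability $1/(w+1)$, and $0$ and $1$ with equal probabilities. A given prescription is met with probability at least
\[
\frac1{w+1}\Bigl(\frac{w}{2(w+1)}\Bigr)^w\geq\frac{1}{e(w+1)2^w}.
\]
By the union bound, some family of $\lceil e(w+1)^22^w\ln(3wh)\rceil$ maps meets all prescriptions. Therefore
\[
\dim(P)\leq 6(w+1)^2\,2^w\ln(3wh).
\]

Finally, consider a covering chain with $n\leq h$ points. Its first point is weakly reachable from all its points, and deleting that point leaves a segment with at least $(n-1)/2$ points. By induction, some point of the chain weakly reaches at least $\log_2(n+1)$ points along it. Taking $n=h$ gives $h<2^w$, and so $\dim(P)=O(w^32^w)$.
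\end{proof}

\subsection{The optimal order of growth}
For part (ii) we need a result on hypercubes. A \emph{$k$-dimensional subcube} of $\{0,1\}^w$ is obtained by fixing the values of $w-k$ coordinates.

\begin{theorem}[Ellis, Ivan, and Leader~\cite{EIL}]\label{thm:EIL}
There is a constant $\rho<1$ such that, for all $1\leq k\leq w$, some set $H_k\subseteq\{0,1\}^w$ of size at most $\rho^k2^w$ meets every $k$-dimensional subcube.
\end{theorem}

In~\cite{EIL} this is stated for the limit of the minimum density as $w\to\infty$. As noted there, that density is nondecreasing in $w$ by averaging, so the bound holds for every $w$.

\begin{proof}[Proof of Theorem~\ref{thm:wcol}\textup{(ii)}]
Now $|W_4(v)|\leq w$ for all $v$. Greedily choose $\phi\colon P\to[w]$ so that $\phi(v)$ differs from the colors of the other points of $W_4(v)$. For each $k\in[w]$, also choose $\chi_k\colon P\to[2k]$ greedily so that $\chi_k(v)$ differs from the colors of the other points among the last $2k$ points of $W_4(v)$. Here and below, if a set has too few points, we take all of them. Note that $v$ is the last point of $W_4(v)$.

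Let $(x,y)\in\Inc(P)$. This time its threshold $\tau$ is the first point of
\[
\bigl(A(x)\setminus W_2(y)\bigr)\cup\bigl(B(y)\setminus W_2(x)\bigr).
\]
This set is nonempty, as it contains the later of $x$ and $y$. By symmetry, at the cost of a factor $2$, we treat only the pairs with $\tau\in B(y)\setminus W_2(x)$.

Let $S$ be the set of points of $A(x)\cup B(y)$ before $\tau$. Then $S\subseteq W_2(x)\cap W_2(y)$, and $\phi$ is injective on $S$ by (W1). Put $k=w-|S|$. Since $\tau\in W_2(y)\setminus S$, we have $k\geq1$. By Theorem~\ref{thm:EIL}, we can choose $\sigma\in H_k$ such that, for every $v\in S$, the coordinate $\sigma_{\phi(v)}$ is $1$ if $v\in A(x)$ and $0$ if $v\in B(y)$.

Let $R$ consist of the last $k$ points of $W_2(x)$. It has the following property.
\begin{enumerate}[label=\textup{(W4)}]
\item Let $u\in R$ and $u\prec v$. If $W_4(v)$ contains every $z\in W_2(x)$ with $z\preceq u$, then $\chi_k(u)\neq\chi_k(v)$.
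\end{enumerate}
Indeed, $|W_2(x)|\geq|S|=w-k$, so at least $w-2k$ points of $W_2(x)$ come before $u$. They all lie in $W_4(v)$, and hence $u$ is among the last $2k$ points of $W_4(v)$.

By (W1) and (W4), $\chi_k$ is injective on $R$. So at most one $u\in R$ has $\chi_k(u)=\chi_k(\tau)$, and $u\neq\tau$ because $\tau\notin W_2(x)$. The signature of $(x,y)$ consists of $k$, $\sigma$, $\chi_k(\tau)$, and which of three cases holds: $u$ does not exist, $u\prec\tau$, or $u\succ\tau$. The number of signatures is at most
\[
\sum_{k=1}^w 6k\rho^k2^w=O(2^w).
\]

Suppose that the pairs $(x_s,y_s)$ of an alternating cycle have the same signature. Denote their data by $\tau_s,S_s,R_s,u_s$, and apply Lemma~\ref{lem:threshold} with $X=\{v\mid\sigma_{\phi(v)}=1\}$. By (W2), we have $\tau_2\in W_2(x_1)$ and $S_2\subseteq W_3(x_1)$. Thus at least $w-k$ points of $W_3(x_1)$ come before $\tau_2$, and at most $k$ do not. It follows that $\tau_2\in R_1$. Hence $u_1=\tau_2$, and so $u_1\prec\tau_1$.

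As the signatures agree, $u_2$ exists and $u_2\prec\tau_2$. In particular, $u_2$ comes before both $q_2$ and $\tau_3$. Every $z\in W_2(x_2)$ with $z\preceq u_2$ lies in $W_3(y_3)$ by (W2), and then in $W_4(\tau_3)$ by (W1). Now (W4) gives $\chi_k(u_2)\neq\chi_k(\tau_3)$. This contradicts $\chi_k(u_2)=\chi_k(\tau_2)=\chi_k(\tau_3)$.
\end{proof}

\section{Concluding Remarks}
Theorems~\ref{thm:main} and~\ref{thm:lower} determine the logarithm of the maximum dimension up to a constant factor for large $h$ and $c\geq(2+\epsilon)h$. They leave open the window $2h-1\leq c\leq(2+o(1))h$. For small fixed $h\geq3$, our bounds on this logarithm are $\Omega(c)$ and $O(c\log c)$.

For weak coloring numbers, the remaining question is whether the two parts of Theorem~\ref{thm:wcol} have a common strengthening.

\begin{problem}
Is there an absolute constant $C$ such that every poset of height $h\geq2$ with cover graph $G$ has dimension at most $C\cdot2^{\wcol_{2h-2}(G)}$?
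\end{problem}

\end{document}
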